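\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\ssp}{\mathrm{ss}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\begin{document}
\title{Hodge-Witt decomposition over an arbitrary base, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be smooth and proper over a ring $R$ in which $p$ is nilpotent. We prove that the crystalline cohomology of $X$ over $W(R)$ has a Hodge-Witt decomposition as displays in all degrees if and only if the geometric fibres are ordinary and have torsion-free crystalline cohomology. In the presence of torsion, ordinary fibres still give a canonical decomposition in the derived category. This removes the hypotheses on dimension, liftings, deformation spaces and base from a theorem of Gregory and Langer. If $R$ is artinian local with perfect residue field and is not a field, we prove that the relative de Rham-Witt spectral sequence degenerates only when the closed fibre is ordinary.
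\end{abstract}
\maketitle

\section{Introduction}

Throughout, $R$ is a ring in which the prime $p$ is nilpotent and $X$ is a smooth proper scheme over $\mathrm{Spec}\,R$. The relative de Rham-Witt complex of Langer and Zink computes crystalline cohomology \cite[Theorem 3.5]{LZ04}, so its filtration by degree gives a spectral sequence
\begin{equation}\label{ss}
E_1^{j,i}=H^i(X,W\Omega^j_{X/R})\Rightarrow H^{i+j}_{\cris}(X/W(R)).
\end{equation}
The Nygaard complexes make each group in the abutment a predisplay \cite{LZ07}. Following \cite{GL}, a \emph{Hodge-Witt decomposition of $H^s_{\cris}(X/W(R))$ as displays} consists of three things: the degeneration of \eqref{ss} at $E_1$, the fact that $F$ makes each $H^{s-j}(X,W\Omega^j_{X/R})$ a multiplicative display, and an isomorphism of predisplays
\[
H^s_{\cris}(X/W(R))\cong\bigoplus_j H^{s-j}(X,W\Omega^j_{X/R})(-j).
\]
These notions are recalled in Section \ref{sec:displays}. For $j\geq0$ consider the condition
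\begin{itemize}
\item[$(\mathrm O_j)$] $H^i(X_\kappa,B\Omega^j_{X_\kappa/\kappa})=0$ for all $i$ and all geometric points $\mathrm{Spec}\,\kappa\to\mathrm{Spec}\,R$,
\end{itemize}
where $B\Omega^j=d\Omega^{j-1}$. It is automatic for $j=0$ and for $j$ larger than the relative dimension. The fibres of $X$ are \emph{ordinary} if it holds for all $j$.

Over a perfect field, the slope decomposition of an ordinary variety is due to Illusie-Raynaud \cite[IV, 4.13]{IR83} and Bloch-Kato \cite[\S7]{BK86}. Over an artinian local ring with perfect residue field $k$, Langer and Zink treated ordinary K3 surfaces \cite{LZ19}. Gregory and Langer \cite[Theorem 1.6]{GL} then obtained the decomposition over such rings for ordinary $X_k$ under three further hypotheses:
\begin{itemize}
\item[--] $\dim X_k<p$;
\item[--] $X$ is pulled back from a smooth proper family over a smooth formal $W(k)$-scheme;
\item[--] that family has locally free Hodge sheaves and degenerate Hodge-de Rham spectral sequence.
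\end{itemize}
They ask what happens when deformations are obstructed \cite[Remark 6.3]{GL}. We determine exactly when the decomposition exists.

\begin{thm}\label{main}
The scheme $X$ has a Hodge-Witt decomposition of $H^s_{\cris}(X/W(R))$ as displays for all $s$ if and only if its geometric fibres are ordinary and have torsion-free crystalline cohomology.
\end{thm}

\begin{rem}
The hypotheses of \cite{GL} force $H^*_{\cris}(X_k/W(k))$ to be torsion-free, since they provide a lifting to $W(k)$ with free de Rham cohomology. So Theorem \ref{main} contains the decomposition theorems of that paper.
\end{rem}

Torsion is excluded only because the modules in a display are projective. It causes no difficulty in the derived category. Put $M^j=R\Gamma(X,W\Omega^j_{X/R})$ and $I_R=VW(R)$. Write $F^*$ for derived extension of scalars along the Frobenius of $W(R)$, and $W_\infty$ for $W$.

\begin{thm}\label{derived}
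Suppose that the fibres of $X$ are ordinary.
\begin{enumerate}[(i)]
\item Each $M^j$ is a perfect complex of $W(R)$-modules, and $F$ induces an isomorphism $F^*M^j\to M^j$. For every $R$-algebra $R'$ and $1\leq n\leq\infty$,
\[
W_n(R')\otimes^L_{W(R)}M^j\xrightarrow{\ \sim\ }R\Gamma(X_{R'},W_n\Omega^j_{X_{R'}/R'}).
\]
\item The filtration by degree has a canonical splitting
\[
\bigoplus_jM^j[-j]\xrightarrow{\ \sim\ }R\Gamma(X,W\Omega^\bullet_{X/R})
\]
under which $\bigoplus_j p^jF$ corresponds to the crystalline Frobenius. It respects base change, pullbacks and cup products. The spectral sequence \eqref{ss} degenerates at $E_1$, as does that of $W_n\Omega^\bullet_{X/R}$ for every $n\geq1$.
\item For all $r\geq0$ the splitting extends to isomorphisms
\[
\bigoplus_{j<r}I_R\otimes^L_{W(R)}M^j[-j]\ \oplus\ \bigoplus_{j\geq r}M^j[-j]\xrightarrow{\ \sim\ }R\Gamma(X,N^rW\Omega^\bullet_{X/R})
\]
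compatible with the structure maps $\iota_r$, $\alpha_r$, $F_r$ of the Nygaard complexes.
\item If the crystalline cohomology of the geometric fibres is torsion-free in degrees $s$ and $s+1$, then $H^s_{\cris}(X/W(R))$ has a Hodge-Witt decomposition as displays.
\end{enumerate}
\end{thm}

Over a perfect field, \eqref{ss} degenerates precisely when its terms are finitely generated \cite[IV, \S4]{IR83}, and this happens for many non-ordinary varieties. No such example survives a thickening of the base.

\begin{thm}\label{converse}
Let $R$ be artinian local with perfect residue field $k$, and assume $R\neq k$. The following are equivalent:
\begin{enumerate}[(a)]
\item $X_k$ is ordinary;
\item the spectral sequence \eqref{ss} degenerates at $E_1$;
\item every $M^j$ is a perfect complex of $W(R)$-modules.
\end{enumerate}
Moreover, the $W(R)$-modules $H^i(X,W\Omega^j_{X/R})$ are all finitely generated if and only if $X_k$ is ordinary and has torsion-free crystalline cohomology.
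\end{thm}

\begin{rem}
It follows that, over any $R$, the fibres are ordinary if and only if \eqref{ss} degenerates after every base change: apply Theorem \ref{converse} to $R\to\kappa\to\kappa[\epsilon]/(\epsilon^2)$. We do not determine the non-artinian rings over which degeneration without base change is already enough.
\end{rem}

For non-ordinary fibres, a single condition $(\mathrm O_j)$ still gives a splitting. The following is a relative form of the Newton-Hodge decompositions of Katz \cite{Kat79} and Illusie-Raynaud \cite[IV, 4.5]{IR83}.

\begin{thm}\label{slope}
Assume $(\mathrm O_j)$ for one $j\geq1$. Then $R\Gamma(X,W\Omega^{<j}_{X/R})$ and $R\Gamma(X,W\Omega^{\geq j}_{X/R})$ are perfect and commute with base change. There is a canonical Frobenius-equivariant decomposition
\[
R\Gamma(X,W\Omega^\bullet_{X/R})\cong R\Gamma(X,W\Omega^{<j}_{X/R})\oplus R\Gamma(X,W\Omega^{\geq j}_{X/R}).
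\]
\end{thm}

Here are some cases that were not covered before.
\begin{itemize}
\item[--] Theorem \ref{main} applies to abelian schemes and smooth complete intersections with ordinary fibres in every dimension and characteristic, and to ordinary K3 surfaces when $p=2$. It also applies to all deformations of the ordinary varieties of \cite{AZ17}, which do not lift to $W_2(k)$.
\item[--] Theorem \ref{derived} applies to every deformation of an ordinary Calabi-Yau variety, as anticipated in \cite[\S1]{GL}. Nothing needs to be known about its deformation space.
\item[--] A supersingular elliptic curve, or a K3 surface of finite height at least $2$, has a degenerate slope spectral sequence. By Theorem \ref{converse}, \eqref{ss} is non-degenerate for each of its deformations over an artinian local ring $R\neq k$, even the constant one over $k[\epsilon]/(\epsilon^2)$.
\end{itemize}

The proof in \cite{GL} uses Deligne's ordinary $F$-crystals \cite{Del81} on a smooth base, together with a comparison for Nygaard complexes which needs liftings and degrees less than $p$. We use neither. Our starting point is that the graded pieces of the standard filtration of $W\Omega^j_{X/R}$ carry a flat $R$-module structure compatible with base change. This lets us import Illusie's description of them \cite{Ill79} from the geometric fibres. The idea of comparing Hodge-Witt cohomology with a display one graded piece at a time comes from \cite[Lemma 47]{LZ19} and \cite[Lemma 4.3]{GL}. Testing ordinarity in families through $R\Gamma(B\Omega^j)$ goes back to \cite{Ill90}, and the contraction argument behind the splittings is modelled on \cite{Kat79}. For recent work on Hodge-Witt cohomology in families over perfect bases, see \cite{Yan26}.

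\section{Nygaard complexes and displays}\label{sec:displays}

We usually drop the subscript $X/R$. The differential of $W\Omega^\bullet$ is $W(R)$-linear, and
\[
FV=p,\quad FdV=d,\quad V(xFy)=V(x)y,\quad dF=pFd,\quad Vd=p\,dV.
\]
Put $\Fil^nW\Omega^j=\ker(W\Omega^j\to W_n\Omega^j)$ and $\gr^nW\Omega^j=\ker(W_{n+1}\Omega^j\to W_n\Omega^j)$. Let $I_n=V^nW(R)$, and let $w_n:W(R)\to R$ be the $n$-th ghost component. The map $a\mapsto V^n[a]$ identifies $I_n/I_{n+1}$ with $R$, on which $W(R)$ acts through $w_n$. The ideal $I_R$ lies in the Jacobson radical of $W(R)$, because its image in each $W_n(R)$ is nilpotent. For an ideal $\mathfrak a\subset R$, the polynomials defining $F$ give
\begin{equation}\label{Fideal}
F(W(\mathfrak a))\subset W(\mathfrak a^p+p\mathfrak a).
\end{equation}

Fix a finite cover of $X$ by affine opens that are \'etale over affine spaces over $R$. The sheaves $W_n\Omega^j$ are quasi-coherent on $W_n(X)$ and their transition maps are surjective. Hence the alternating \v Cech complexes of this cover compute the cohomology of $W_n\Omega^j$, $W\Omega^j$, $\Fil^nW\Omega^j$ and $\gr^nW\Omega^j$. Operators on sheaves act on these bounded complexes, and this is how all maps in derived categories below are defined.

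For $0\leq a\leq b\leq\infty$, let $W\Omega^{[a,b]}$ be the stupid truncation and put $M^{[a,b]}=R\Gamma(X,W\Omega^{[a,b]})$. We also write $M^{\geq j}$, $M^{<j}$ and $M=M^{\geq0}$. The complex $W\Omega^{\geq j}$ has the $F$-linear endomorphism $\varphi_j$ equal to $p^{i-j}F$ in degree $i$. The crystalline Frobenius is $\varphi=\varphi_0$. We use the same letter for a semilinear map and its linearisation.

The Nygaard complex $N^rW\Omega^\bullet$ of \cite{LZ07} is
\[
W\Omega^0_{[F]}\xrightarrow{d}\cdots\xrightarrow{d}W\Omega^{r-1}_{[F]}\xrightarrow{dV}W\Omega^r\xrightarrow{d}W\Omega^{r+1}\xrightarrow{d}\cdots,
\]
where $[F]$ denotes restriction of scalars along $F$. It has structure maps $\iota_r:N^{r+1}\to N^r$, $\alpha_r:I_R\otimes N^r\to N^{r+1}$ and $F_r:N^r\to N^0$. On a form $\omega$ of degree $i$ they are given by
\[
\begin{array}{c|ccc}
 & i<r & i=r & i>r\\ \hline
\iota_r(\omega) & p\omega & V\omega & \omega\\
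\alpha_r(V\xi\otimes\omega) & \xi\omega & \xi F\omega & V\xi\cdot\omega\\
F_r(\omega) & \omega & F\omega & p^{i-r}F\omega
\end{array}
\]
The groups $\mathbb H^s(X,N^rW\Omega^\bullet)$ with the induced maps form the predisplay on $H^s_{\cris}(X/W(R))=H^s(M)$. For $R$ artinian with perfect residue field, these groups are the limits of their finite-level analogues by the Mittag-Leffler condition.

Let $P$ be a $W(R)$-module, or a complex of such, with an $F$-linear endomorphism $\Phi$. Its twist $P(-j)$ consists of $P_r=P$ for $r\leq j$ and $P_r=I_R\otimes P$ for $r>j$, with the following maps:
\[
\begin{array}{c|ccc}
 & r<j & r=j & r>j\\ \hline
\iota_r & \mathrm{id} & \text{multiplication} & p\\
\alpha_r & \text{multiplication} & \mathrm{id} & V\eta\otimes V\xi\otimes x\mapsto V(\eta\xi)\otimes x\\
F_r & p^{j-r}\Phi & \Phi & V\xi\otimes x\mapsto\xi\Phi(x)
\end{array}
\]
If $P$ is a finitely generated projective module and $\Phi:F^*P\to P$ is bijective, then $P(0)$ is a \emph{multiplicative display} and $P(-j)$ is its $(-j)$-fold Tate twist. A finite direct sum of such twists is a display given by standard data in the sense of \cite{LZ07}.

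\section{The graded pieces of the standard filtration}

We first give $\Fil^n$ a module structure in which the scalars act inside $V^n$.

\begin{lemma}\label{divided}
Let $A$ be \'etale over a polynomial algebra $S$ over $R$, and let $m\geq1$, $n\geq0$. Consider
\[
\theta:W_m\Omega^j_A\oplus W_m\Omega^{j-1}_A\to\Fil^nW_{m+n}\Omega^j_A,\qquad\theta(\alpha,\beta)=V^n\alpha+dV^n\beta.
\]
\begin{enumerate}[(i)]
\item The map $\theta$ is surjective and its kernel is a $W_m(R)$-submodule.
\item For $m=1$, the resulting $R$-module $\gr^nW\Omega^j_A$ is flat and commutes with every base change $R\to R'$.
\end{enumerate}
\end{lemma}

We call the structure given by (i) the \emph{divided} module structure. It is functorial in $A$, and $d$ is linear for it because $d\theta(\alpha,\beta)=\theta(0,\alpha)$.

\begin{proof}
Put $t=m+n$, and suppose first that $A=S$. By \cite[Proposition 2.17]{LZ04}, each element of $W_t\Omega^j_S$ is uniquely a finite sum of basic Witt differentials $e(\xi_\nu,\nu)$ with $\xi_\nu\in V^{u(\nu)}W_{t-u(\nu)}(R)$. The indices $\nu$ (weights with a partition of their support) and the integers $u(\nu)\geq0$ do not depend on $R$. The symbol $e(\xi,\nu)$ is linear in $\xi$ and compatible with restriction. By \cite[Propositions 2.5 and 2.6]{LZ04},
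\[
Ve(\xi,\nu)=c'\,e(V\xi,\nu'),\qquad de(\xi,\nu)=c''e(\xi,\nu''),
\]
where the integers $c',c''$ and the indices $\nu',\nu''$ depend only on $\nu$.

Thus $\Fil^n$ consists of the sums of elements $e(V^n\xi,\nu)$. By the same propositions, each of these is $V^n$ or $dV^n$ of a basic Witt differential. Let $\eta\in W_m(R)$ act by $e(V^n\xi,\nu)\mapsto e(V^n(\eta\xi),\nu)$. The displayed formulas show that $\theta$ is linear, which proves (i). For $m=1$ the module is free on the $e(V^n1,\nu)$ with $u(\nu)\leq n$, which proves (ii).

In general, $W_t(A)$ is \'etale over $W_t(S)$, and this extension is compatible with restriction, with $F$ and with base change in $S$. Moreover $W_t\Omega^j_A=W_t(A)\otimes_{W_t(S)}W_t\Omega^j_S$. See \cite[Proposition 1.7 and Appendix]{LZ04} and \cite[Theorem 10.4]{BMS18}. It follows that
\begin{gather*}
\Fil^nW_t\Omega^j_A=W_t(A)\otimes_{W_t(S)}\Fil^nW_t\Omega^j_S,\\
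W_m\Omega^j_A=W_t(A)\otimes_{W_t(S),F^n}W_m\Omega^j_S.
\end{gather*}
For $x\in W_t(A)$ the Leibniz rule gives
\begin{equation}\label{action}
x\,\theta(\alpha,\beta)=\theta\bigl(F^n(x)\alpha-F^n(dx)\beta,\ F^n(x)\beta\bigr).
\end{equation}
In particular the action of $W_t(S)$ on $\Fil^nW_t\Omega^j_S$ commutes with the divided structure, so that structure extends to the tensor product.

The pairs on the right of \eqref{action}, with $x\in W_t(A)$ and $\alpha,\beta$ forms over $S$, generate the source of $\theta$ additively: first reach the second component, then correct the first. They depend $W_m(R)$-linearly on $(\alpha,\beta)$. Hence $\theta$ is surjective and linear. Flatness in (ii) follows from that of $W_t(A)$ over $W_t(S)$. Base change follows from the case $A=S$ and the equality $W_t(A_{R'})=W_t(A)\otimes_{W_t(S)}W_t(S_{R'})$.
\end{proof}

\begin{lemma}\label{grperf}
With the divided structure, the \v Cech complex of $\gr^nW\Omega^j$ is a perfect complex of flat $R$-modules, and it commutes with base change.
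\end{lemma}

\begin{proof}
Only perfectness remains to be shown. By base change we may assume that $R$ is noetherian, and it then suffices to show that the cohomology is finitely generated. Filtering $R$ by the ideals $p^iR$ reduces us to the case $pR=0$.

By \eqref{action}, the element $[y]^p$, for $y\in\mathcal O_X$, then acts on $(\alpha,\beta)$ as multiplication by $y^{p^{n+1}}$. Also, sections of $\gr^nW\Omega^j$ over a principal open $D(y)$ are obtained by inverting $[y]^p$. So $\gr^nW\Omega^j$ is a quasi-coherent sheaf on the Frobenius twist $X^{(p^{n+1})}$. It is a quotient of the direct image of $\Omega^j\oplus\Omega^{j-1}$ under the finite relative Frobenius. It is therefore coherent, and $X^{(p^{n+1})}$ is proper over $R$.
\end{proof}

Suppose now that $R=\kappa$ is a perfect field. We recall the following from \cite[0.2.2 and I.3.3--3.11]{Ill79}. There are subsheaves $B_n\Omega^j\subset Z_n\Omega^j\subset\Omega^j$ such that both $B_n\Omega^j$ and $\Omega^{j-1}/Z_n\Omega^{j-1}$ are $n$-fold extensions of the abelian sheaf $B\Omega^j$. The map $F^n:W_{n+1}\Omega^j\to\Omega^j$ induces the iterated inverse Cartier isomorphism $\gamma^n:\Omega^j\to Z_n\Omega^j/B_n\Omega^j$. Finally there is an exact sequence
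\begin{equation}\label{illusie}
0\to\Omega^j/B_n\Omega^j\xrightarrow{V^n}\gr^nW\Omega^j\xrightarrow{\rho}\Omega^{j-1}/Z_n\Omega^{j-1}\to0,
\end{equation}
in which $\rho(V^n\alpha+dV^n\beta)=\beta$. Multiplying lifts by $p^n$ defines a map of complexes $\underline p^n=V^n\gamma^n:\Omega^\bullet\to\gr^nW\Omega^\bullet$.

\begin{lemma}\label{fibre}
Let $R=\kappa$ be a perfect field.
\begin{enumerate}[(i)]
\item Under $(\mathrm O_a)$ and $(\mathrm O_{b+1})$, the map $\underline p^n:\Omega^{[a,b]}\to\gr^nW\Omega^{[a,b]}$ is bijective on hypercohomology.
\item Under $(\mathrm O_j)$, the map $V^n:\Omega^j\to\gr^nW\Omega^j$ is bijective on cohomology.
\item Under $(\mathrm O_j)$, the composite
\[
\phi:H^*(X,\Omega^j)\xrightarrow{\gamma}H^*(X,\Omega^j/B\Omega^j)\cong H^*(X,\Omega^j)
\]
is a $p$-linear operator. It is bijective if and only if $(\mathrm O_{j+1})$ holds.
\end{enumerate}
\end{lemma}

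\begin{proof}
Put $E^j=\Omega^j/Z_n\Omega^j$. By \eqref{illusie}, $\underline p^n$ is injective, and its cokernel $Q^j$ is an extension of $E^{j-1}$ by $E^j$. Since $\rho\,dV^n$ induces the identity of $E^j$, the differential maps $E^j$ isomorphically onto a complement of $E^{j+1}$ in $Q^{j+1}$. Hence $Q^{[a,b]}\simeq E^{a-1}[-a]\oplus E^b[-b]$, and (i) follows.

In (ii), the kernel and cokernel are $B_n\Omega^j$ and $E^{j-1}$, which have no cohomology. In (iii), $\gamma:\Omega^j\to\Omega^j/B\Omega^j$ is injective with cokernel $B\Omega^{j+1}$.
\end{proof}

\section{Hodge-Witt cohomology as perfect complexes}

We return to a general ring $R$.

\begin{prop}\label{perfect}
Assume $(\mathrm O_a)$ and $(\mathrm O_{b+1})$, the latter being vacuous if $b=\infty$. Then $M^{[a,b]}$ is perfect over $W(R)$. For every $R$-algebra $R'$ and $1\leq n\leq\infty$,
\[
W_n(R')\otimes^L_{W(R)}M^{[a,b]}\xrightarrow{\ \sim\ }R\Gamma(X_{R'},W_n\Omega^{[a,b]}).
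\]
In particular $I_R\otimes^LM^{[a,b]}\xrightarrow{\sim}R\Gamma(X,\Fil^1W\Omega^{[a,b]})$.
\end{prop}

\begin{proof}
Let $C$, $C_n$ and $G_n$ be the total \v Cech complexes of $W\Omega^{[a,b]}$, $W_n\Omega^{[a,b]}$ and $\gr^nW\Omega^{[a,b]}$. Let $P$ be a bounded above complex of finite free $W(R)$-modules, and let $f:P\to C$ be a map of complexes. On graded pieces $f$ induces
\[
f_n:R\otimes_{w_n}P=I_nP/I_{n+1}P\to G_n,\qquad y\otimes x\mapsto V^n[y]\cdot f(x)=V^n(yF^nf(x)).
\]
These maps are $R$-linear for the divided structure and commute with base change. By Lemma \ref{grperf} their cones are pseudo-coherent. We claim that for every integer $t$
\begin{equation}\label{claim}
\Cone(f_0)\in D^{\leq t}\ \Longrightarrow\ \Cone(f_n)\in D^{\leq t}\ \text{ for all }n.
\end{equation}
By Nakayama's lemma this can be checked after base change to each geometric point $\kappa$. There $V^n[y^{p^n}]=p^n[y]$, so $f_n(y^{p^n}\otimes x)=\underline p^nf_0(y\otimes x)$. Since $\kappa$ is perfect, Lemma \ref{fibre}(i) shows that the two cones have isomorphic cohomology groups. This proves the claim.

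We now construct $(P,f)$ by descending induction on $t$, starting from $P=0$ and $t$ large. Suppose that $P$ lies in degrees $>t$ and that $\Cone(f_0)\in D^{\leq t}$. Put $D_n=\Cone(P/I_nP\to C_n)$. The maps $D_{n+1}\to D_n$ are termwise surjective with kernel $\Cone(f_n)$, and their limit is $\Cone(f)$. By \eqref{claim} they are surjective on $H^t$. The Milnor sequence then shows that
\[
H^t(\Cone(f))\to H^t(D_1)=H^t(\Cone(f_0))
\]
is surjective. The target is finitely generated, being the top cohomology of a pseudo-coherent complex. Lift a finite set of generators to pairs $(x_i,y_i)\in P^{t+1}\oplus C^t$ with $\partial x_i=0$ and $\partial y_i=f(x_i)$. Let $P^t$ be free on elements $e_i$, and set $\partial e_i=x_i$ and $f(e_i)=y_i$. The new map has $\Cone(f_0)\in D^{\leq t-1}$.

In the end $f_0$ is a quasi-isomorphism, and by \eqref{claim} so is every $f_n$. This remains true after base change to $R'$, since the complexes involved are flat and bounded above. By induction on $n$ and passage to the limit, $W_n(R')\otimes P$ computes $R\Gamma(X_{R'},W_n\Omega^{[a,b]})$ for all $n\leq\infty$.

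Finally, $R\otimes P\simeq G_0$ is perfect and every maximal ideal of $W(R)$ contains $I_R$. So the derived fibres of the pseudo-coherent complex $P$ at maximal ideals lie in a fixed range of degrees. Such a complex is perfect \cite[Tag 068V]{Stacks}.
\end{proof}

\begin{prop}\label{mult}
Assume $(\mathrm O_j)$.
\begin{enumerate}[(i)]
\item The maps $V^n:\Omega^j\to\gr^nW\Omega^j$ and $V^n:W\Omega^j\to\Fil^nW\Omega^j$ are bijective on cohomology.
\item Condition $(\mathrm O_{j+1})$ holds if and only if $M^j$ is perfect and $F:F^*M^j\to M^j$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
The first map in (i) gives an $R$-linear map of perfect complexes. It is a quasi-isomorphism on geometric fibres by Lemma \ref{fibre}(ii), and hence a quasi-isomorphism. The second map induces $V^n:\gr^m\to\gr^{m+n}$ on graded pieces. These are bijective on cohomology by the first assertion, and both filtrations are complete.

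For (ii), identify $I_R\otimes^LM^j$ with $F^*M^j$ by $V\xi\otimes x\leftrightarrow\xi\otimes x$. Since $V\xi\cdot x=V(\xi Fx)$, the multiplication map factors as
\[
I_R\otimes^LM^j=F^*M^j\xrightarrow{F}M^j\xrightarrow{V}R\Gamma(X,\Fil^1W\Omega^j).
\]
The last arrow is an isomorphism by (i). Hence $F$ is an isomorphism if and only if $R\otimes^LM^j\to R\Gamma(X,\Omega^j)$ is one. Proposition \ref{perfect} now gives the direct implication.

Conversely, suppose that $M^j$ is perfect and $F$ is an isomorphism. Choose a quasi-isomorphism $f$ from a bounded complex $P$ of finite projective modules to the \v Cech complex of $W\Omega^j$. Then $f$ and $Ff$ induce quasi-isomorphisms from $R\otimes P$ and $R\otimes F^*P$ to the \v Cech complex of $\Omega^j$. On the cohomology of a geometric fibre, the second is $\phi$ composed with the first, up to the Frobenius twist of the source. So $\phi$ is bijective, and Lemma \ref{fibre}(iii) gives $(\mathrm O_{j+1})$.
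\end{proof}

To pass from complexes to displays we need a criterion for projectivity.

\begin{lemma}\label{proj}
Let $P$ be a bounded complex of finite projective $W(R)$-modules with $F^*P\simeq P$. Suppose that $H^i(W(\kappa)\otimes P)$ is torsion-free for every geometric point $\kappa$. Then $Q=\mathrm{coker}(P^{i-1}\to P^i)$ is projective.
\end{lemma}

\begin{proof}
First let $(R,\mm)$ be local, so that $W(R)$ is local. We may assume that $P$ is minimal. Then $F^*P$ is also minimal, so it is isomorphic to $P$ as a complex. Let $\mathfrak a$ be the finitely generated ideal spanned by the matrix entries of $P^{i-1}\to P^i$. We have $\mathfrak a=F(\mathfrak a)W(R)$, and the hypothesis at the closed point says that $\mathfrak a\subset W(\mm)$. We show that $\mathfrak a=0$.

Suppose that $pR=0$ and $\mathfrak a\subset I_n$. The $n$-th Witt coordinates of the elements of $\mathfrak a$ generate a finitely generated ideal $\mathfrak b\subset\mm$. Since $F$ raises coordinates to the $p$-th power, $\mathfrak b\subset\mathfrak b^p$, and so $\mathfrak b=0$. Hence $\mathfrak a\subset I_{n+1}$, and by induction $\mathfrak a=0$. For general local $R$ this argument gives $\mathfrak a\subset W(pR)$. Iterating \eqref{Fideal} then gives $\mathfrak a=0$.

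For arbitrary $R$, the local rings of $W_n(R)$ are the rings $W_n(R_{\mathfrak p})$. So $Q/I_nQ$ is projective over $W_n(R)$ for every $n$. Lift $Q/I_RQ$ to a finite projective $W(R)$-module $Q'$, with a surjection $Q'\to Q$. This map is bijective modulo each $I_n$. Its kernel therefore lies in $\bigcap_nI_nQ'=0$.
\end{proof}

Suppose that $(R,\mm)$ is artinian local with perfect residue field $k$. Put $\Lambda=W(k)$, with Frobenius $\sigma$, and choose $\ell$ with $\mm^\ell=0$. By \eqref{Fideal}, $F^\ell$ kills $W(\mm)$, so it induces a ring map $\Lambda\to W(R)$. Composing with $\sigma^{-\ell}$ gives an $F$-equivariant section of $W(R)\to\Lambda$. In this way we regard $W(R)$ as a $\Lambda$-algebra.

\begin{cor}\label{rigid}
In this situation, if $X_k$ is ordinary, then
\[
M^j\cong W(R)\otimes^L_\Lambda R\Gamma(X_k,W\Omega^j).
\]
\end{cor}

\begin{proof}
We have $M^j\cong(F^\ell)^*M^j$ and $F^\ell$ factors through $\Lambda$. By Proposition \ref{perfect}, this complex is the extension of scalars of $(\sigma^\ell)^*R\Gamma(X_k,W\Omega^j)$. The latter is isomorphic to $R\Gamma(X_k,W\Omega^j)$ by Proposition \ref{mult}.
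\end{proof}

\section{Hodge-Witt decomposition for ordinary families}

Each $M^{[a,b]}$ is a derived limit of complexes killed by powers of $p$. So for every $A\in D(W(R))$ the group $H=\Hom(A,M^{[a,b]}[i])$ is derived $p$-complete. For an additive endomorphism $\Theta$ of $H$, the map $1-p\Theta$ is the identity on $H/pH$ and on $H[p]$. The derived Nakayama lemma therefore gives:
\begin{equation}\label{contract}
1-p\Theta\ \text{ is bijective on }H.
\end{equation}

\begin{lemma}\label{lift}
Assume $(\mathrm O_j)$ and $(\mathrm O_{j+1})$. Let $A\in D(W(R))$ be equipped with an isomorphism $\Phi:F^*A\to A$. Then every morphism $(A,\Phi)\to(M^j[-j],F)$ commuting with Frobenius lifts uniquely to a morphism $(A,\Phi)\to(M^{\geq j},\varphi_j)$ commuting with Frobenius.
\end{lemma}

\begin{proof}
The triangle
\[
M^{\geq j+1}\to M^{\geq j}\to M^j[-j]\xrightarrow{\delta}M^{\geq j+1}[1]
\]
is compatible with $p\varphi_{j+1}$, $\varphi_j$ and $F$. By Proposition \ref{mult} we may write $\delta=p\,\varphi_{j+1}\circ F^*\delta\circ F^{-1}$, so $\delta=0$ by \eqref{contract}. We obtain an exact sequence
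\[
0\to\Hom(A,M^{\geq j+1})\to\Hom(A,M^{\geq j})\to\Hom(A,M^j[-j])\to0.
\]
The operator $g\mapsto\varphi_j\circ F^*g\circ\Phi^{-1}$ acts on this sequence, and its fixed points are the morphisms commuting with Frobenius. On the first term it has the form $p\Theta$. By \eqref{contract} and the snake lemma, the fixed points of the last two terms correspond bijectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{derived}]
Part (i) is contained in Propositions \ref{perfect} and \ref{mult}.

(ii) Let $s_j:M^j[-j]\to M^{\geq j}$ be the lift of the identity given by Lemma \ref{lift}. The sum of the $s_j$ splits the filtration, and it is Frobenius-equivariant because $\varphi=p^j\varphi_j$ on $W\Omega^{\geq j}$. Tensoring with $W_n(R)$ splits the filtration at level $n$.

The compatibilities follow from the uniqueness in Lemma \ref{lift}. For cup products, $s_i\cup s_j$ and $s_{i+j}\circ\cup$ are equivariant lifts of the same morphism out of $M^i[-i]\otimes^LM^j[-j]$. For pullback along a map $Y\to X$ over $R\to R'$, with $Y/R'$ smooth and proper with ordinary fibres, apply the lemma on $Y$ to $A=W(R')\otimes^LM^j[-j]$.

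(iii) Apply the twist of Section \ref{sec:displays} to $(W\Omega^{\geq j},\varphi_j)$. We define maps of complexes $\beta_r$ from its $r$-th term to $N^rW\Omega^\bullet$. For $r\leq j$, let $\beta_r$ be the inclusion. For $r>j$ and $\omega$ of degree $i\geq j$, put
\[
\beta_r(V\xi\otimes\omega)=
\begin{cases}
p^{i-j}\,\xi F\omega & i<r,\\
p^{r-j-1}\,V\xi\cdot\omega & i\geq r.
\end{cases}
\]
This commutes with the differentials, since $dF=pFd$ and $dV(\xi F\omega)=V\xi\cdot d\omega$. The relations $V(\xi F\omega)=V\xi\cdot\omega$, $FV=p$ and $V\eta\cdot V\xi=pV(\eta\xi)$ give, for $r>j$,
\begin{gather*}
\iota_r\beta_{r+1}=p\beta_r,\qquad F_r\beta_r(V\xi\otimes\omega)=\xi\varphi_j(\omega),\\
\alpha_r(V\eta\otimes\beta_r(V\xi\otimes\omega))=\beta_{r+1}(V(\eta\xi)\otimes\omega).
\end{gather*}
They also show that $\iota_j\beta_{j+1}$ is multiplication and that $\alpha_j$ restricts to $\beta_{j+1}$. The remaining identities for $r\leq j$ can be read off from the first table. So the $\beta_r$ commute with all the structure maps.

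Represent $M^j$ by a bounded complex $L_j$ of finite projective modules, $F$ by a semilinear endomorphism $\Phi_j$ of $L_j$, and $s_j$ by a map of complexes. Choose a semilinear homotopy $h$ between $\varphi_js_j$ and $s_j\Phi_j$. The composites $\beta_rs_j$ define
\begin{equation}\label{nyg}
\bigoplus_jL_j(-j)_r[-j]\to R\Gamma(X,N^rW\Omega^\bullet).
\end{equation}
These maps commute strictly with $\iota_r$ and $\alpha_r$. They commute with $F_r$ up to the homotopy $p^{j-r}h$ for $r\leq j$, and up to the homotopy $V\xi\otimes x\mapsto\xi h(x)$ for $r>j$.

The $j$-th summand of \eqref{nyg} lands in the part of $N^rW\Omega^\bullet$ of degree $\geq j$. Its projection to degree $j$ is the identity of $M^j$ if $r\leq j$. If $r>j$, it is the map $I_R\otimes^LM^j\to M^j_{[F]}$ given by $V\xi\otimes x\mapsto\xi Fx$, which is an isomorphism by (i). Thus \eqref{nyg} is an isomorphism on the graded pieces of a finite filtration, and hence an isomorphism.

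(iv) By (i) and (ii) over $\kappa$, the groups $H^i(W(\kappa)\otimes L_j)$ are torsion-free for $i=s-j$ and $i=s-j+1$. By Lemma \ref{proj}, the differentials of $L_j$ into these two degrees have projective cokernels. Hence $H^{s-j}(L_j)$ is finite projective, and its formation commutes with tensoring by any module. In particular $F$ makes it a multiplicative display. Applying $H^s$ to \eqref{nyg} gives the required isomorphism of predisplays.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency is Theorem \ref{derived}(iv). Conversely, suppose that the decomposition exists in all degrees. Then each $M^j$ is bounded with finite projective cohomology, so it is perfect, and $F^*M^j\to M^j$ is an isomorphism. Starting from $(\mathrm O_0)$, Proposition \ref{mult}(ii) gives $(\mathrm O_j)$ for all $j$. By Theorem \ref{derived}(i) the groups $H^i(X_\kappa,W\Omega^j)$ are free over $W(\kappa)$. By Theorem \ref{derived}(ii), so is the crystalline cohomology of $X_\kappa$.
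\end{proof}

\section{Hodge-Witt decomposition at a single slope}

We prove Theorem \ref{slope}. Put $M'=M^{\geq j}$ and $M''=M^{<j}$. Both are perfect and commute with base change by Proposition \ref{perfect}. The Frobenius of $M''$ need not be invertible, so we first construct a linear Verschiebung $\psi:M''\to F^*M''$.

Let $\widetilde W^\bullet$ be $\Fil^1W\Omega^\bullet$ with the $W(R)$-module structure obtained from Lemma \ref{divided} in the limit over $m$. The maps $V:W\Omega^i\to\widetilde W^i$ and $F:\widetilde W^i\to W\Omega^i$ are linear; for the second, note that $F\theta(\alpha,\beta)=p\alpha+d\beta$. The map of complexes
\[
\mu:F^*W\Omega^\bullet\to\widetilde W^\bullet,\qquad\xi\otimes\omega\mapsto V\xi\cdot\omega=V(\xi F\omega)
\]
is also linear. By the last assertion of Proposition \ref{perfect}, it identifies $F^*M'$, $F^*M$ and $F^*M''$ with $R\Gamma$ of $\widetilde W^{\geq j}$, $\widetilde W^\bullet$ and $\widetilde W^{<j}$.

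Consider the complex of $W(R)$-modules
\[
\widetilde N=\bigl(W\Omega^0\xrightarrow{d}\cdots\xrightarrow{d}W\Omega^{j-1}\xrightarrow{dV}\widetilde W^j\xrightarrow{d}\widetilde W^{j+1}\xrightarrow{d}\cdots\bigr),
\]
and put $E=R\Gamma(X,\widetilde N)$. There are linear maps of complexes $\tilde\iota:\widetilde N\to\widetilde W^\bullet$, $\tilde F:\widetilde N\to W\Omega^\bullet$ and $\tau:F^*W\Omega^\bullet\to\widetilde N$, given in degree $i$ by
\[
\begin{array}{c|cc}
 & i<j & i\geq j\\ \hline
\tilde\iota & p^{j-1-i}V & \mathrm{id}\\
\tilde F & \mathrm{id} & p^{i-j}F\\
\tau & p^iF & p^{j-1}\mu
\end{array}
\]
They satisfy $\tilde F\tau=\varphi$ and $\tilde\iota\tau=p^{j-1}\mu$. Let $\psi:M''\to F^*M''$ be the map induced by $\tilde\iota$. Then $\psi\varphi=p^{j-1}$ on $F^*M''$. Since $\tilde F\mu=p\varphi_j$ in degrees $\geq j$, we get morphisms of triangles
\[
\begin{array}{ccccccc}
F^*M'&\to&F^*M&\to&F^*M''&\xrightarrow{F^*\delta}&F^*M'[1]\\
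\|&&\uparrow{\scriptstyle\tilde\iota}&&\uparrow{\scriptstyle\psi}&&\|\\
F^*M'&\to&E&\to&M''&\to&F^*M'[1]\\
\downarrow{\scriptstyle p\varphi_j}&&\downarrow{\scriptstyle\tilde F}&&\|&&\downarrow{\scriptstyle p\varphi_j}\\
M'&\to&M&\to&M''&\xrightarrow{\ \delta\ }&M'[1].
\end{array}
\]
Hence $\delta=p\Theta(\delta)$, where $\Theta(g)=\varphi_j\circ F^*g\circ\psi$. By \eqref{contract}, $\delta=0$, and all three triangles split.

It remains to single out a section and check that it commutes with Frobenius. The sections of $E\to M''$ and the lifts of $\psi$ to $F^*M$ are both torsors under $\Hom(M'',F^*M')$. So for each section $s$ of $M\to M''$ there is a unique section $s'$ of $E\to M''$ with $\tilde\iota s'=F^*s\circ\psi$. The rule $s\mapsto\tilde Fs'$ is an affine self-map of the $\Hom(M'',M')$-torsor of sections, with linear part $p\Theta$. By \eqref{contract} it has a unique fixed point $s$.

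The two maps $s'\varphi$ and $\tau\circ F^*s$ from $F^*M''$ to $E$ both project to $\varphi$ in $M''$. Moreover $\tilde\iota$ sends both to $p^{j-1}F^*s$. Since the top triangle splits, they are equal. Applying $\tilde F$ gives $s\varphi=\varphi\circ F^*s$. This proves Theorem \ref{slope}. \qed

\section{Non-degeneration for non-ordinary deformations}

In this section $(R,\mm)$ is artinian local with perfect residue field $k$, and $\mm\neq0$. We keep the notation $\Lambda$, $\sigma$, $\ell$ introduced before Corollary \ref{rigid}. Since $F^\ell W(\mm)=0$, the ideal $W(\mm)$ annihilates $I_\ell$ and $\Fil^\ell W\Omega^j$.

\begin{prop}\label{big}
Suppose that $(\mathrm O_j)$ holds and $(\mathrm O_{j+1})$ fails. Then no morphism from a perfect complex of $W(R)$-modules to $M^j$ is surjective on cohomology.
\end{prop}

\begin{proof}
For a quotient $R'$ of $R$, let $C(R')$ be the \v Cech complex of $W\Omega^j_{X_{R'}/R'}$. Put $C=C(R)$ and $C_n=C/\Fil^nC$. The cohomology of $C_n$ has finite length over $\Lambda$ by Lemma \ref{grperf}. Let $T$ be the \v Cech complex of $\Omega^j_{X_k/k}$, and put
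\[
H^i(T)^{\ssp}=\bigcap_m\phi^mH^i(T).
\]
The operator $\phi$ is bijective on this subspace. By Lemma \ref{fibre}(iii) there is a smallest $b$ with $H^b(T)^{\ssp}\neq H^b(T)$. We shall construct a submodule $U\subset H^b(C)$ such that $H^b(C)/U$ is not finitely generated over $\Lambda$. We then show that it would be finitely generated if the proposition were false.

\smallskip
\emph{Step 1: small extensions.} Let $\cc\subset\mm R'$ be an ideal killed by $\mm$. Let $K$ be the kernel of the surjection $C(R')\to C(R'/\cc)$. For $c\in\cc$, the element $[c]$ is additive in $c$ and satisfies $F[c]=0$, so it annihilates $\Fil^1$. We therefore have a well-defined map
\[
\lambda:\prod_{n\geq0}\cc\otimes_kT\to K,\qquad(c_n\otimes\omega_n)_n\mapsto\sum_nV^n([c_n]\tilde\omega_n),
\]
where $\tilde\omega_n$ is any lift of $\omega_n$ to $C(R')$. By Lemma \ref{divided}(ii), $\gr^nK=\cc\otimes_k\gr^nC(k)$, and $\lambda$ induces $1\otimes V^n$ on this graded piece. So $\lambda$ is a quasi-isomorphism by Lemma \ref{fibre}(ii). Since $F[c]=0$ and $p[c]=0$, we have $F\lambda=0$. Hence $F$ vanishes on $H^*(K)$.

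\smallskip
\emph{Step 2: the unit-root part.} Let $L$ be the derived limit of the tower $\cdots\xrightarrow{F}C\xrightarrow{F}C$, where $\Lambda$ acts on the $m$-th term through $\sigma^{-m}$. Let $u:L\to C$ be the projection to the last term. By Step 1, $L$ does not change if we replace $C$ by $C(k)$.

On $C(k)$ the operators $F$ and $V$ commute and have product $p$, and $F$ is invertible on $L$. So $(F,\mathrm{id})$ is a quasi-isomorphism from the cone of $p$ on $L$ to the cone of $V$ on $L$, compatible with the projections to $T$. By Proposition \ref{mult}(i), the cone of $V$ on $C(k)$ is quasi-isomorphic to $T$, and $F$ acts on its cohomology as $\phi$. It follows that $u$ induces an isomorphism
\begin{equation}\label{ssiso}
H^*(k\otimes^L_\Lambda L)\xrightarrow{\ \sim\ }\varprojlim_\phi H^*(T)=H^*(T)^{\ssp}.
\end{equation}
As $L$ is derived $p$-complete, it is therefore perfect over $\Lambda$. We represent $L$ by a bounded complex of finite free $\Lambda$-modules and $u$ by a map of complexes. Let $U$ be the image of $H^b(W(R)\otimes_\Lambda L)\to H^b(C)$.

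\smallskip
\emph{Step 3: $H^b(C)/U$ is not finitely generated over $\Lambda$.} Put
\[
D(R')=\Cone\bigl(W(R')\otimes_\Lambda L\to C(R')\bigr).
\]
By Proposition \ref{mult}(i), its $n$-th graded piece is quasi-isomorphic to the cone of the map $u_n$ from $R'\otimes_{\sigma^n,\Lambda}L$ to the \v Cech complex of $\Omega^j_{X_{R'}/R'}$ induced by $F^nu$. This cone is a bounded complex of flat $R'$-modules.

Over $k$, the map $u_n$ acts on cohomology as $\phi^nu_0$. By \eqref{ssiso} it is injective with image $H^*(T)^{\ssp}$. So the cone of $u_n$ has no cohomology in degrees $<b$ over $k$. By d\'evissage the same holds over $R'$, and passing to the limit gives $D(R')\in D^{\geq b}$.

Choose a minimal nonzero ideal $\cc\subset R$, and let $K$ be as in Step 1. The kernel $D_\cc$ of $D(R)\to D(R/\cc)$ is the cone of $W(\cc)\otimes_\Lambda L\to K$. This last map is $\lambda\circ\prod_n(1\otimes u_n)$. Hence
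\[
H^b(D_\cc)\cong\prod_{n\geq0}\cc\otimes_k\bigl(H^b(T)/H^b(T)^{\ssp}\bigr),
\]
and $H^b(K)$ surjects onto this group. Since $H^{b-1}(D(R/\cc))=0$, the group injects into $H^b(D(R))$, where it lies in the submodule $H^b(C)/U$. An infinite product of nonzero $k$-vector spaces is not finitely generated over $\Lambda$, and $\Lambda$ is noetherian. This completes the step.

\smallskip
\emph{Step 4: the contradiction.} Suppose that $f:P\to C$ is surjective on $H^b$, where $P$ is a bounded complex of finite free $W(R)$-modules. The map $F^\ell f$ factors through $P/W(\mm)P$. By the elementary divisor theorem, this complex has the form $\Lambda\otimes_{\mathbb Z_p}A$ for a bounded complex $A$ of finite free $\mathbb Z_p$-modules. Let $g:A\to C$ be the map induced by $F^\ell f$. We write $[A,-]$ for homotopy classes of $\mathbb Z_p$-linear maps.

By cofinality, $L$ is also the derived limit of the tower $(C_{\ell+2m})_{m\geq0}$, whose transition maps are $F$ followed by restriction. The groups $[A,C_{\ell+2m}]$ have finite length over $\Lambda$, so they satisfy the Mittag-Leffler condition. Hence for large $m$, the groups $[A,C_{\ell+2m}]$ and $[A,L]$ have the same image in $[A,C_\ell]$. Fix such an $m$. There is then a map $v:A\to L$ such that $F^mg$ and $uv$ become homotopic in $C_\ell$. Since $W(\mm)$ annihilates $\Fil^\ell C$, the two maps
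\[
W(\mm)\otimes_{\mathbb Z_p}A\to C,\qquad\xi\otimes x\mapsto\xi F^mg(x)\quad\text{and}\quad\xi\otimes x\mapsto\xi\,uv(x),
\]
are homotopic. The second factors through $W(R)\otimes_\Lambda L$. So the first has image in $U$ on $H^b$.

Put $t=\ell+m$ and $J=V^tW(\mm)$. As $W(\mm)$ annihilates $J$, there is an isomorphism of complexes $W(\mm)\otimes_{\mathbb Z_p}A\cong JP$ sending $\xi\otimes x$ to $V^t\xi\cdot\tilde x$, where $\tilde x\in P$ lifts $x$. We have
\[
f(V^t\xi\cdot\tilde x)=V^t(\xi F^mg(x)),
\]
so $f$ maps $H^b(JP)$ into $V^tU$.

The ring $W(R)/J$ is finite over $\Lambda$, so $H^b(P/JP)$ is a finitely generated $\Lambda$-module. Since $f$ is surjective on $H^b$, the module $H^b(C)/V^tU$ is finitely generated too. By Proposition \ref{mult}(i), the kernel of $V^t$ on $H^b(C)$ is a quotient of $H^{b-1}(C_t)$, so it has finite length. The $\sigma^{-t}$-linear map
\[
V^t:H^b(C)/U\to H^b(C)/V^tU
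\]
thus has kernel of finite length and finitely generated target. Hence $H^b(C)/U$ is finitely generated over $\Lambda$, contrary to Step 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Theorem \ref{derived} shows that (a) implies (b) and (c). Suppose that $X_k$ is not ordinary. As $(\mathrm O_0)$ holds, there is a $j$ for which $(\mathrm O_j)$ holds and $(\mathrm O_{j+1})$ fails. We apply Proposition \ref{big} three times.
\begin{itemize}
\item[--] The identity of $M^j$ is surjective on cohomology, so $M^j$ is not perfect.
\item[--] The complex $M^{\geq j}$ is perfect by Proposition \ref{perfect}, so $M^{\geq j}[j]\to M^j$ is not surjective on cohomology. Hence \eqref{ss} does not degenerate at $E_1$.
\item[--] No finite sum of shifts of $W(R)$ surjects onto the cohomology of $M^j$, so some $H^i(X,W\Omega^j)$ is not finitely generated.
\end{itemize}
This proves the equivalence of (a), (b) and (c). It also reduces the last assertion to ordinary $X_k$.

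If $X_k$ is ordinary with torsion-free crystalline cohomology, then finite generation follows from Theorem \ref{main}. Otherwise some $H^i(X_k,W\Omega^j)$ has a direct summand $\Lambda/p^e$ with $e\geq1$. By Corollary \ref{rigid}, the torsion module $W(R)[p^e]$ is then a direct summand of $H^{i-1}(X,W\Omega^j)$. It is contained in $W(\mm)$, so it is a module over the artinian ring $W_\ell(R)$. It also contains $W(\cc)$ for a minimal nonzero ideal $\cc$, and $W(\cc)$ has infinite length. So it is not finitely generated.
\end{proof}

\end{document}
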